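\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{definition}
\newtheorem{ttt}{}[section]
\newtheorem{nota}[ttt]{Notation}
\newtheorem{rems}[ttt]{Remarks}
\newtheorem{ex}[ttt]{Example}
\newtheorem{meto}[ttt]{Approach}
\newtheorem{imp}[ttt]{The improvement}
\theoremstyle{plain}
\newtheorem{subl}[ttt]{Sublemma}
\newtheorem{lem}[ttt]{Lemma}
\newtheorem{coro}[ttt]{Corollary}
\newtheorem{prop}[ttt]{Proposition}
\newtheorem{theo}[ttt]{Theorem}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bbE}{\mathbb E}
\newcommand{\calO}{\mathcal O}
\newcommand{\calG}{\mathcal G}
\newcommand{\calN}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fS}{\mathfrak S}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\par\medskip\noindent{\em #1 step.} #2\par\smallskip\noindent}

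\title{The torsion in the cokernel of the\\ specialization map for Picard groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a smooth proper scheme in mixed characteristic, we give the optimal bound for the order of the torsion in the cokernel of the specialization map on Picard groups. For $K3$ surfaces, we determine all groups that occur, for every prime and every bound on the ramification. Each of them occurs over a number field.
\end{abstract}

\section{Introduction}

\begin{ttt}
Let $R$ be a discrete valuation ring with quotient field $K$ of characteristic $0$, residue field $k$ of characteristic $p>0$, and normalized valuation $v$. Its ramification index is $e=v(p)$. Let $X$ be smooth and proper over $R$, with geometrically connected fibers. We study
$$C(X):=\operatorname{coker}\big(\Pic(X_{\overline K})\to\Pic(X_{\overline k})\big)\quad\text{and}\quad T(X):=C(X)_{\rm tors}\,.$$
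The finite group $T(X)$ measures how far the liftable classes are from being saturated. Throughout, $\nu$ is the least integer $\geq0$ such that $e<p^\nu(p-1)$.
\end{ttt}

\begin{ttt}
In the 2010 version of \cite{EJ}, Elsenhans and Jahnel prove $T(X)=0$ for $X$ over $\Z$, when $p\neq2$ and $H^1(X_k,\calO)=0$. They use this to compute Picard ranks of $K3$ surfaces from one prime. The strongest general result known to us is due to Raynaud \cite[Th\'eor\`eme~4.1.2]{Ra}: the group $T(X)$ is killed by $p^\nu$. In particular, it vanishes for $e<p-1$, which is also the range of the published version of \cite{EJ}. For large $e$, torsion is known to occur, for instance on squares of elliptic curves \cite{MP,Ch}.
\end{ttt}

\begin{imp}
A bound on the exponent does not tell how large $T(X)$ is or which groups appear. We answer the first question in general and the second for $K3$ surfaces. There is no restriction on $p$ or $e$.
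\end{imp}

\begin{theo}\label{A}
Put $g(X):=h^2(X_k,\calO)-h^1(X_k,\calO)+h^1(X_K,\calO)$. Then
$$\#T(X)\ \text{ divides }\ p^{\nu g(X)}.$$
For all $p$ and all $e,g\geq1$, the order $p^{\nu g}$ is attained by some $X$ with $g(X)=g$ over a number field, at a place of ramification index at most $e$.
\end{theo}

\begin{theo}\label{B}
Let $T\neq0$ be a finite abelian $p$-group and $r:=\dim_{\F_p}T/pT$. Then $T\cong T(X)$ for some $K3$ surface $X$ over some $R$ if and only if $r\leq11$. In that case, the least possible ramification index of $R$ is
$$e(T):=\#T\cdot\begin{cases}1-p^{-r}&\text{for }1\leq r\leq7,\\ 1&\text{for }r=8,9,\\ 1+p^{-6}&\text{for }r=10,\\ 1+p^{-5}&\text{for }r=11.\end{cases}$$
It is attained at a place of a number field.
\end{theo}

\begin{rems}
a) One has $g(X)\leq h^2(X_k,\calO)$ and $p^\nu\leq pe/(p-1)$. For a surface, $g(X)$ is the geometric genus of $X_K$.

b) For a $K3$ surface over $\Q$, one finds $T(X)=0$ unless $p=2$ and the reduction is ordinary (Corollary~\ref{easy}). In the latter case, $\#T(X)\leq2$. Example~\ref{kummer} shows that $2$ occurs.

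c) For varieties other than $K3$ surfaces, we determine the maximal order but not the list of groups. Both theorems are optimal for ramification index \emph{at most} $e$. We do not claim that the bounds are attained over each individual ring.
\end{rems}

\begin{meto}
We embed $C(X)$ into the group of $R$-points of a formal Lie group of dimension $g(X)$. This builds on Artin--Mazur \cite{AM} and on Raynaud's use of Cartier theory \cite{Ra}. Breuil--Kisin modules then bound the torsion. For $K3$ surfaces, the irregular values of $e(T)$ come from the singularities of the height strata at supersingular points. These strata were studied by Ogus \cite{Og2} and van der Geer--Katsura \cite{GK}. A related analysis along curves in odd characteristic is made in \cite{JSY}. Our liftings are constructed in the manner of Drinfeld's level structures \cite{Dr}.
\end{meto}

\begin{ex}\label{kummer}
Let $X$ be the Kummer surface of $Y\times Y$, where $Y$ is the elliptic curve $y^2+xy+y=x^3+x^2-10x-10$ over $\Q$. Then $X$ has good reduction at $2$ and $T(X)\cong\Z/2\Z$.
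\end{ex}

\begin{proof}
The curve has discriminant $15^4$ and is ordinary at $2$. Its $2$-division polynomial is $(x+1)(x-3)(4x+13)$. By \cite[Theorem~2 and its proof]{LS}, a smooth model of $X$ is obtained by resolving $(Y\times Y)/\pm1$ simultaneously in both fibers. The generic fiber of this quotient has sixteen nodes and the special fiber has four singularities of type $D_4$.

Consider the $(-2)$-classes orthogonal to the pull-back of an ample class on the quotient. They form the root system $16A_1$ on the generic fiber and $4D_4$ on the special fiber. Both have rank $16$. If $T(X)$ were zero, all $96$ roots of $4D_4$ would lift to roots of $16A_1$, of which there are $32$. So $T(X)\neq0$, and Theorem~\ref{A} gives $\#T(X)\leq2$.
\end{proof}

\section{The group of the obstructions}

\begin{nota}
Both Picard varieties of $X$ have dimension $q:=b_1/2=h^1(X_K,\calO)$. The closure of the generic one in the relative Picard space is proper and flat, so every algebraically trivial class lifts. Hence $C(X)$ is the cokernel on N\'eron--Severi groups. It is finitely generated and does not change when $R$ is enlarged. We may thus assume, keeping $e$, that {\em $R$ is complete and $k$ is algebraically closed}.

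Put $W:=W(k)$. We write $(R',\m')$ for the ring of integers of a finite extension of $K$, and $\overline R$ for the union of these rings. All groups are commutative.
\end{nota}

\begin{ttt}\label{facts}
We use two facts on formal groups.

a) \cite[Chapter~IV]{Zi}. Let $\bbE$ be the $p$-typical Cartier ring of $R$. Call an $\bbE$-module $M$ \emph{reduced} if $V$ is injective, $M$ is $V$-adically complete, and $M/VM$ is $R$-flat. Reduced modules are equivalent to formal groups, i.e., to exact functors on nilpotent $R$-algebras that commute with direct sums. The tangent module is $M/VM$. Any system of equations
$$Fm_i=\sum_{n,j}V^n[c_{ijn}]m_j,\qquad 1\leq i\leq d,$$
defines the module $N$ of a $d$-dimensional formal Lie group, and yields a resolution $0\to\bbE^d\to\bbE^d\to N\to0$.

b) \cite[VII$_{\rm B}$, 2.4]{SGA}. Let $J$ be an $R$-flat closed subgroup of a formal Lie group $G$. Then $G/J$ exists and $G\to G/J$ is faithfully flat with kernel $J$. By flat descent, $G/J$ is a formal Lie group of dimension $\dim G-\dim J_k$.
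\end{ttt}

\begin{lem}[cf.~\cite{Ra}]\label{complex}
There is a complex $G^\bullet$ of formal Lie groups over $R$ such that $\dim G^i=h^i(X_k,\calO)$ and
$$H^i(G^\bullet(\calN))=H^i(X,1+\calN\otimes\calO_X),$$
functorially in the nilpotent $R$-algebra $\calN$. Likewise, $H^i(G^\bullet(R'))=H^i(\widehat X_{R'},1+\m'\calO)$.
\end{lem}

\begin{proof}
For a finite affine covering of $X$, the alternating \v Cech complex of $1+\calN\otimes\calO_X$ is a complex of formal groups. It corresponds to a bounded complex $M$ of reduced modules such that $M/V=R\Gamma(X,\calO_X)$ is perfect.

We claim that every bounded complex $M$ of reduced modules with $M/V$ perfect is isomorphic, in the derived category, to a complex $N^\bullet$ in which $N^i$ belongs to a formal Lie group of dimension $\dim H^i(M/V\otimes k)$. We use induction on the sum of these numbers. If it is zero, then $M/V$ is acyclic, and so is $M$ by completeness.

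Otherwise, let $b$ be the top degree in which $H^b(M/V\otimes k)\neq0$. Completeness gives $H^i(M)=0$ for $i>b$, hence $H^b(M)/V=H^b(M/V)$. Choose cocycles $m_1,\dots,m_d\in M^b$ lifting a basis of $H^b(M/V\otimes k)$. By successive approximation, they satisfy equations as in \ref{facts}.a) up to coboundaries. Let $N$ be the module defined by these equations. Its resolution, placed in degrees $b-1$ and $b$, maps to $M$. By induction, the cone is isomorphic to a complex $N'$ of the desired kind, in degrees $\leq b-1$. The connecting morphism $N'\to N[1-b]$ is given by a homomorphism $H^{b-1}(N')\to N$. Appending $N$ to $N'$ proves the claim.

As $N^\bullet$ has a finite free resolution, a bounded complex of finite free $\bbE$-modules maps quasi-isomorphically to both $M$ and $N^\bullet$. These maps are quasi-isomorphisms modulo $V$. The associated maps of formal groups are therefore quasi-isomorphisms on every $\calN$ of square zero and, by exactness, on every $\calN$. Finally, pass to the limit over $\calN=\m'/\m'^n$. All transition maps of the complexes are surjective.
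\end{proof}

\begin{prop}\label{embed}
There are a formal Lie group $G$ over $R$ of dimension $g(X)$ and an injection $C(X)\hookrightarrow G(R)$.
\end{prop}

\begin{proof}
Write $\partial\colon G^1\to G^2$ for the differential. Smoothness and Grothendieck's existence theorem show that the generic fiber of $X_{R'}$ has Picard group $\Pic(\widehat X_{R'})$. The sequence
$$\Pic(\widehat X_{R'})\to\Pic(X_k)\to H^2(\widehat X_{R'},1+\m'\calO)$$
is exact. Thus Lemma~\ref{complex} embeds $C(X)$ into $G^2(R)/\big(G^2(R)\cap\partial G^1(\overline R)\big)$.

The map $G^0\to G^1$ vanishes, because $\dim G^0=1$ and its kernel contains $\widehat{\mathbb G}_m$. Put $J:=\ker\partial$. Then $J_k$ is the completion of the Picard scheme of $X_k$ and has dimension $q$. Over $K$, the logarithm linearizes $\partial$, and the kernel of the linearization is $H^1(X_K,\calO)$. So the augmentation ideal of $\calO(J)$ has height $q$. It follows that the flat subgroup $J'\subseteq J$, obtained by removing the $R$-torsion of $\calO(J)$, satisfies $\dim J'_k=q$.

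The map $G^1/J'\to G^2$ has a finite kernel over $k$ and is therefore finite. Its schematic image $Y$ is flat over $R$, hence a subgroup, and $\dim Y_k=h^1(X_k,\calO)-q$. Faithful flatness of $G^1\to G^1/J'$ and lying-over for $G^1/J'\to Y$ give $Y(\overline R)=\partial G^1(\overline R)$. Take $G:=G^2/Y$.
\end{proof}

\section{The order of the torsion}

\begin{ttt}\label{BK}
Let $\fS:=W[[u]]$, with Frobenius $\varphi(u)=u^p$. Let $\mathcal E=u^e+p\varepsilon$ be an Eisenstein polynomial for $R$, so that $\varepsilon\in\fS^*$. By Kisin \cite{Ki} and, for $p=2$, Kim \cite{Kim} (independently Lau and Liu), finite flat group schemes of $p$-power order over $R$ are anti-equivalent to the following objects. They are the finite $\fS$-modules $\fM$ that are killed by a power of $p$, have no $u$-torsion, and carry a semilinear map $\varphi$ with $\mathcal E\fM\subseteq\fS\varphi(\fM)$.

Up to a Frobenius twist, $(\fM/u\fM,\varphi)$ is the contravariant Dieudonn\'e module of the special fiber. Further, $\fM[1/u]$ depends only on the generic fiber.
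\end{ttt}

\begin{prop}\label{order}
Let $G$ be a formal Lie group of dimension $g$ over $R$, and $T\subseteq G(R)$ a finite subgroup. Then $\#T$ divides $p^{\nu g}$.
\end{prop}

\noindent
For the formal group of an abelian variety, the exponent alone gives $p^{2\nu g}$, cf.~\cite{CX}.

\begin{proof}
As multiplication by an integer prime to $p$ is invertible on $G$, the group $T$ is a $p$-group. Its closure $\Gamma\subseteq G$ is finite, flat, and connected. We show that $\Gamma_k$ lies in the $\nu$-th Frobenius kernel of $G_k$, which has order $p^{\nu g}$.

The map from the constant group $T$ to $\Gamma$ is an isomorphism over $K$ and zero over $k$. The module of the constant group is $\fM_0=\Lambda\otimes_{\Z_p}\fS$, with $\Lambda$ dual to $T$ and Frobenius $1\otimes\varphi$. Hence the module $\fM$ of $\Gamma$ satisfies
$$\fM\subseteq u\fM_0,\qquad \fM[1/u]=\fM_0[1/u].$$
For a submodule $\fN$, write $\varphi^*\fN:=\fS\varphi(\fN)$. Put $m:=\lfloor e/(p-1)\rfloor$. Then $\nu$ is minimal with $p^\nu>m$.

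\step{First}{One has $u^{im}\fM_0[p^i]\subseteq\fM$ for all $i$.}
Let $\fN\subseteq k[[u]]^n$ be of full rank, with $u^e\fN\subseteq\varphi^*\fN$. If $u^a$ is its largest elementary divisor, then $u^{pa}$ is that of $\varphi^*\fN$. So $pa\leq a+e$, which means
\begin{equation}\label{lattice}
u^mk[[u]]^n\subseteq\fN.
\end{equation}
Since $\varphi$ is flat, $\varphi^*$ commutes with finite intersections. Thus $\mathcal E\fM[p^i]\subseteq\varphi^*(\fM[p^i])$, and (\ref{lattice}) applies to the image of $\fM[p^i]$ in $\fM_0[p^i]/\fM_0[p^{i-1}]$. The claim follows by induction.

\step{Second}{One has $p^i\fM\subseteq u^{p^i}\fM_0$ for all $i$.}
This is true for $i=0$. Suppose it holds for some $i<\nu$. Then $\mathcal Ep^i\fM\subseteq\varphi^*(p^i\fM)\subseteq u^{p^{i+1}}\fM_0$. Also $u^ep^i\fM\subseteq u^{p^{i+1}}\fM_0$, as $e+p^i\geq p^{i+1}$. Subtracting gives the claim for $i+1$.

It remains to see that $p^\nu\fM=0$. Let $j$ be maximal with $p^j\Lambda\neq0$. By (\ref{lattice}), $p^j\fM$ contains $u^mp^j\fM_0$. It is therefore not contained in $u^{p^\nu}\fM_0$, and $j<\nu$.

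\step{Third}{Conclusion.}
Let $x=\sum_{n\geq1}x_nu^n\in\fM$, with $x_n\in\Lambda\otimes W$. For $p^i\leq n<p^{i+1}$, the second step shows $p^{i+1}x_n=0$. Moreover,
$$np^\nu\geq p^i(m+1)\geq(i+1)m+1.$$
By the first step, $\varphi^\nu(x_nu^n)\in u\fM$. Hence $\varphi^\nu$ vanishes on $\fM/u\fM$, as required.
\end{proof}

\noindent
Propositions \ref{embed} and \ref{order} prove the bound in Theorem~\ref{A}. Its optimality is shown in~\ref{sharp}.

\section{The sequence of the Hasse invariants}

\begin{nota}\label{K3}
Let $X_0$ be a $K3$ surface over $k$ and $N:=\Pic(X_0)$. Its universal deformation lives over $A=W[[t_1,\dots,t_{20}]]$ \cite{De}. The formal Brauer group $\calG$ of that deformation is a one-dimensional formal Lie group over $A$ \cite{AM}. Fix a coordinate $Z$. The boundary map used in \ref{embed} is a homomorphism
$$\delta\colon N\to\calG(A)=\m_A.$$
A class $L$ extends to the deformation given by $A\to S$ if and only if $\delta(L)$ vanishes in $S$. For a lifting $X$ over $R$, the group $C(X)$ is thus the image of $N$ in $\calG(R)$.

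Let $u_n$ be the coefficient of $Z^{p^n}$ in $[p](Z)$, and $I_n:=(u_0,\dots,u_{n-1})$. Here $u_0=p$. Modulo $I_n$, the series $[p]$ is a series in $Z^{p^n}$. So the $u_n$ generate the ideal of all coefficients. The height $h$ of $X_0$ is the least $n$ for which $u_n$ is a unit, or $\infty$. The following facts are known.

i) The map $c_1\colon N/pN\to H^2_{\rm dR}(X_0)$ is injective \cite{De}. If $h<\infty$, then $\operatorname{rk}N\leq22-2h$ \cite{AM}.

ii) If $h=\infty$, then $N$ is even of signature $(1,21)$ \cite{Ma,KM}. Further, $N^\vee/N\cong(\Z/p\Z)^{2\sigma}$ with $1\leq\sigma\leq10$, and $N\otimes\Z_p$ is the part of $H^2_{\rm cris}(X_0/W)$ on which Frobenius acts as $p$ \cite{Ar}, \cite[II.7.2]{Il}.

iii) Every value $1\leq\sigma\leq10$ occurs over $\overline\F_p$, for every $p$ \cite{Ar,Og1,RS}. So does $h=1$.
\end{nota}

\begin{ttt}\label{crystal}
Let $B=W[[t_1,\dots,t_d]]$, with a local $W$-homomorphism $A\to B$ and the Frobenius $\varphi(t_j)=t_j^p$. Except in Lemmas \ref{hasse} and \ref{extend}, we take $B=A$. The second de Rham cohomology $H$ over $B$ is free of rank $22$. It carries a perfect symmetric pairing, a connection $\nabla$, and a horizontal Frobenius $\Phi$ with $\pr{\Phi x}{\Phi y}=p^2\varphi\pr xy$. Let $\omega$ generate ${\rm Fil}^2$. Then ${\rm Fil}^1=\omega^\perp$ and $\Phi(\omega^\perp)\subseteq pH$ \cite{De,Og1}. Choose $\xi$ with $\pr\xi\omega=1$ and put
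$$\psi(x):=p^{-1}\Phi\big(x-\pr x\omega\xi\big),\qquad \xi_1:=\Phi\xi,\qquad \xi_{n+1}:=\psi\xi_n,\qquad a_n:=\pr{\xi_n}\omega.$$
Thus
\begin{equation}\label{Phi}
\Phi x=p\,\psi x+\varphi(\pr x\omega)\,\xi_1.
\end{equation}
Modulo $p$, these data have the following properties.

a) The vector $\xi_1$ is horizontal and generates the first step of the conjugate filtration. The $p$-linear map $\psi$ has image in $\xi_1^\perp$ and induces the inverse Cartier isomorphism $(\omega^\perp/\omega)^{(p)}\cong\xi_1^\perp/\xi_1$. In particular, $\psi\omega$ is a multiple of $\xi_1$.

b) Over any quotient of $B/p$, one has $\pr{\psi x}{\psi y}=\pr xy^p$ for $x,y\in\omega^\perp$. So the pairing vanishes on the span of $\xi_1,\dots,\xi_n$ modulo $(a_1,\dots,a_{n-1})$.

c) For every $x$, the derivative $\nabla\psi x$ vanishes at the origin, since $d\varphi(t_j)/p=t_j^{p-1}dt_j$.

d) The Kodaira--Spencer map $\tau\mapsto\nabla_\tau\omega$ identifies the tangent space of $A/p$ with $\omega^\perp/k\omega$, formed in $H^2_{\rm dR}(X_0)$. Up to a fixed non-zero factor, the differential of $\delta(L)$ is $\pr{c_1(L)}{\cdot}$ \cite{De}. By c), the differential of $a_n$ is $\pr{\xi_n}{\cdot}$ whenever $a_n$ is not a unit.
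\end{ttt}

\begin{lem}[cf.~\cite{GK,Og2}]\label{hasse}
Suppose $u_1\neq0$ in $B/p$. Then $I_nB=(p,a_1,\dots,a_{n-1})$, and $u_n$ is a unit multiple of $a_n$ modulo this ideal, for all $n\geq1$. The hypothesis holds for $B=A$.
\end{lem}

\begin{proof}
The Cartier module of $\calG$ over $B/p$ is $M=H^2(W\calO)$ \cite{AM}. The group $M$ is a $B$-module via the map $\lambda\colon B\to W(B/p)$ that commutes with Frobenius. Evaluating crystalline cohomology on the divided power thickenings $W_n\calO$ gives a $B$-linear map $\beta\colon H\to M$ with $\beta\Phi=F\beta$. It lifts the projection to $M/VM=H^2(\calO)$. So $\gamma:=\beta(\xi)$ is a coordinate curve and $F\gamma\equiv[a_1]\gamma\pmod V$. This proves the case $n=1$ without the hypothesis.

If $a_1$ vanished in $A/p$, the horizontal vector $\xi_1$ would be orthogonal to $\omega$ and to all its iterated derivatives. By Kodaira--Spencer, these span $H/pH$. Hence $u_1\neq0$ in $A/p$.

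Under the hypothesis, $[p]\neq0$ over the domain $B/p$. So $M$ has no $p$-torsion. For $y\in\omega^\perp$, write $\beta(y)=Vm$. Then $p\beta(\psi y)=FVm=pm$, whence $\beta(y)=V\beta(\psi y)$. It follows that $\beta(\xi_n)=\lambda(a_n)\gamma+V\beta(\xi_{n+1})$ and
$$F\gamma=\sum_{i\geq1}V^{i-1}\lambda(a_i)\gamma.$$
Now reduce modulo $(a_1,\dots,a_{n-1})$. For $i<n$, we get $\lambda(a_i)=V(b_i)$, so $\lambda(a_i)\gamma=Vb_iF\gamma$. Therefore
$$\Big(1-\sum_{i<n}V^ib_i\Big)F\gamma\equiv V^{n-1}[a_n]\gamma\pmod{V^n}.$$
Thus $p\gamma=VF\gamma\equiv V^n[a_n]\gamma\pmod{V^{n+1}}$. In the coordinate given by $\gamma$, this says that $[p](Z)=a_nZ^{p^n}+\cdots$. The lemma follows by induction.
\end{proof}

\begin{lem}\label{origin}
In $H^2_{\rm dR}(X_0)$, the following statements hold.

{\rm a)} Let $h=\infty$ and let $E$ be the span of all $\xi_n$. Then $\xi_1,\dots,\xi_\sigma$ and $\omega,\xi_1,\dots,\xi_{\sigma-1}$ are bases of $E$. Put $D:=N/pN^\vee$. Then $c_1$ induces an isomorphism $D\otimes k\cong E^\perp/E$, and $\psi$ fixes $D$ pointwise.

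{\rm b)} Let $1\leq n\leq h<\infty$, or let $h=\infty$ and $1\leq n<\sigma$. Then $\omega,\xi_1,\dots,\xi_n$ are linearly independent. For $L\in N\setminus pN$, the class $c_1(L)$ is not in the span of $\omega,\xi_1,\dots,\xi_{n-1}$.
\end{lem}

\begin{proof}
Let $m$ be minimal such that $\xi_m$ lies in the span $E'$ of $\omega,\xi_1,\dots,\xi_{m-1}$. If $m\leq h$, then $E'$ is contained in $\omega^\perp$ and is $\psi$-stable. It then contains all $\xi_n$, so $h=\infty$. Hence $m>h$ when $h$ is finite. Also note that, by (\ref{Phi}), every $c=c_1(L)$ satisfies
\begin{equation}\label{fixed}
\pr c\omega=0,\qquad c\equiv\psi c\pmod{k\xi_1}.
\end{equation}

a) Since $\xi_1,\dots,\xi_{m-1}$ are independent modulo $\omega$, the vectors $\xi_2,\dots,\xi_m$ are independent modulo $\xi_1$. So $\xi_1,\dots,\xi_m$ is a basis of $E'=E$. Let $H'\subseteq H^2_{\rm cris}(X_0/W)$ be the preimage of $E^\perp$. By (\ref{fixed}), \ref{crystal}.b), and induction, $c_1(L)$ is orthogonal to all $\xi_n$. Thus $N\otimes W\subseteq H'$.

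Conversely, (\ref{Phi}) and \ref{crystal}.b) show that $\Phi/p$ maps $H'$ to itself. Being a semilinear isometry, it is bijective on $H'$. So $H'$ is spanned by its fixed vectors, and $H'=N\otimes W$ by \ref{K3}.ii). Comparing discriminants gives $m=\sigma$. Finally, $pH'^\vee$ is the preimage of $E$.

b) The independence has now been shown. Suppose $c=\lambda_0\omega+\sum_{0<i<n}\lambda_i\xi_i$. By (\ref{fixed}), $c\equiv\sum_{0<i<n}\lambda_i^p\xi_{i+1}$ modulo $\xi_1$. Comparing coefficients, from $\xi_n$ downwards, gives $c=0$. Then $L\in pN$.
\end{proof}

\begin{subl}\label{even}
Let $h=\infty$ and $\sigma\geq2$. Then $Q(x):=\pr xx/2$ lies in $A$ for every $x\in H$. Modulo $I_n$, the form $Q$ vanishes on the span of $\xi_1,\dots,\xi_n$.
\end{subl}

\begin{proof}
The second assertion follows from the first, from \ref{crystal}.b), and from the formulas $Q(\xi_1)=p^2\varphi Q(\xi)$ and $Q(\xi_{i+1})=\varphi Q(\xi_i-a_i\xi)$. For the first, let $p=2$ and work modulo $2$.

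Each $\pr xx$ has zero differential and so is a square. Hence $\pr xx=\pr xw^2$ for a unique $w\in H/2H$. It is orthogonal to $\omega$ and $\xi_1$. For $y\in\omega^\perp$, we have $\pr{\psi y}w^2=\pr yy^2$, and therefore
$$\pr{\psi y}w=\pr yy=\pr yw^2=\pr{\psi y}{\psi w}.$$
By \ref{crystal}.a), this gives $w=\psi w+b\xi_1$ for some $b$.

Differentiate $\pr w\omega=0$ at the origin. As $a_1(0)=0$, properties \ref{crystal}.c) and d) show that $w(0)\in k\omega$. Then $w(0)=\psi w(0)+b(0)\xi_1\in k\xi_1$. Since $\sigma\geq2$, we get $w(0)=0$. Suppose $w\neq0$, and let $n\geq1$ be its order of vanishing. Then $b$ has order $n$, too. Pairing $w=b\xi_1+b^2\xi_2+\psi^2w$ with $\omega$ yields
$$0=ba_1+b^2a_2+\pr{\psi^2w}\omega.$$
The first term has order exactly $n+1$. The other two have orders at least $2n+1$ and $4n$. This is a contradiction.
\end{proof}

\begin{nota}
If $h<\infty$, put $d_n:=1$ for $0\leq n<h$, and $d_h:=0$. If $h=\infty$, put
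$$d_n:=1\ \text{ for }0\leq n<\sigma,\qquad d_n:=1+p^{n-\sigma}\ \text{ for }n\geq\sigma.$$
\end{nota}

\begin{lem}\label{forms}
There are $u'_n\in\m_A^{d_n}$, with $u'_0=p$, such that $u_n'$ is a unit multiple of $u_n$ modulo $I_n$. Let $f_n$ be the part of degree $d_n$ of $u'_n\bmod p$, viewed as a form on the tangent space. One may arrange the following.

{\rm a)} If $n\geq1$ and $d_n=1$, then $f_n=\pr{\xi_n}\cdot$.

{\rm b)} Let $h=\infty$ and $\sigma\geq2$. For $\tau\in E^\perp/k\omega$ with image $x\in D\otimes k$, one has
$$f_\sigma(\tau)=Q(x),\qquad f_{\sigma+i}(\tau)=\pr x{\psi^ix}\quad(i\geq1).$$
\end{lem}

\begin{proof}
It is enough to work in $A/p$. If $d_n\leq1$, take $u_n':=a_n$. Now let $h=\infty$. By Lemma~\ref{origin}, there are $\lambda_j\in k$, with $\lambda_\sigma\neq0$, such that
$$z:=\omega-\lambda_1\xi_1-\dots-\lambda_\sigma\xi_\sigma$$
vanishes at the origin. By \ref{crystal}.c), its linear term is $\tau\mapsto\nabla_\tau\omega$.

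For $i\geq1$, the vector $\psi^iz$ vanishes to order at least $p^i$. It is a combination of $\xi_1,\dots,\xi_{\sigma+i}$ whose last coefficient is $-\lambda_\sigma^{p^i}$. By \ref{crystal}.b),
$$u'_{\sigma+i}:=\pr z{\psi^iz}\equiv-\lambda_\sigma^{p^i}a_{\sigma+i}\pmod{I_{\sigma+i}}.$$
For $\sigma\geq2$, Sublemma~\ref{even} similarly gives $u'_\sigma:=Q(z)\equiv-\lambda_\sigma a_\sigma\pmod{I_\sigma}$. These elements have the required orders and initial forms. For $\sigma=1$, take $u'_1:=a_1$, whose differential vanishes because $\xi_1\in k\omega$ at the origin.
\end{proof}

\begin{lem}\label{extend}
Let $h=\infty$, and consider a deformation of $X_0$ over $k[s]/(s^d)$ on which $[p]=0$. Then every $L\in pN^\vee$ extends to it.
\end{lem}

\begin{proof}
As $u_1\neq0$ in $A/p$, we can lift the classifying map to $A\to B=W[[s]]$ in such a way that $u_1\neq0$ in $B/p$. By Lemma~\ref{hasse}, all $a_n$ lie in $(p,s^d)$.

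Suppose $L$ extends modulo $s^j$, where $1\leq j<d$. The ring $W[s]/(s^{j+1})$ is a divided power thickening of $k[s]/(s^j)$, and $\varphi(s^j)=0$ in it. The crystalline Chern class of the extension is an element $c\in H/s^{j+1}H$ with $\Phi c=pc$ and $\pr c\omega\in(p,s^j)$. The obstruction to extending one step further is $\pr c\omega\bmod p$ \cite[Proposition~1.12]{Og1}. As there is no $p$-torsion, (\ref{Phi}) shows that $c-\psi c$ is a multiple of $\xi_1$.

Work in $\overline H:=H/(p,s^{j+1})H$, and let $U$ be the submodule generated by all $\xi_n$. It is $\psi$-stable and orthogonal to $\omega$. By Lemma~\ref{origin}.a), $c\in U+s\overline H$. Iterating $c\equiv\psi c\pmod U$ gives $c\in U+s^{p^i}\overline H$ for all $i$. Hence $c\in U$, and the obstruction vanishes.
\end{proof}

\section{The ramification needed for a $K3$ surface}

\begin{lem}\label{formula}
Let $\calG$ be a one-dimensional formal Lie group over $R$ and $T\subseteq\calG(R)$ a finite subgroup. Write $[p](Z)=\theta(Z)\prod_{y\in T[p]}(Z-y)$. For each $y\in pT$, choose $x_y\in T$ with $[p](x_y)=y$, taking $x_0=0$. Then
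$$e=\sum_{x\in T\setminus pT}v(x)+\sum_{y\in pT}v(\theta(x_y)).$$
\end{lem}

\begin{proof}
The ordinary difference of two points and their difference in $\calG$ have the same valuation. So, for $0\neq y\in pT$,
$$v(y)=v(\theta(x_y))+\sum_{x\in T,\ [p](x)=y}v(x).$$
The linear coefficient of $[p]$ gives $e=v(\theta(0))+\sum_{0\neq x\in T[p]}v(x)$. Add all these equations and cancel the terms $v(y)$ for $0\neq y\in pT$.
\end{proof}

\begin{coro}\label{easy}
Let $X$ be a $K3$ surface over $R$, with reduction of height $h$. Put $T:=T(X)$ and $r:=\dim T/pT$. Then $r\leq\min(h,11)$ and $e\geq\#T-\#pT$. If $h>r$, then $e\geq\#T$. If $r\geq8$, then $h=\infty$.
\end{coro}

\begin{proof}
Over $k$, one has $[p]=Z^{p^r}\theta$. Hence $h\geq r$, and $\theta$ is not a unit if $h>r$. Both bounds for $e$ follow from Lemma~\ref{formula}.

The lattice $\Lambda:=\Pic(X_{\overline K})$ embeds isometrically into $N$, so $T\subseteq\Lambda^\vee/\Lambda$. By the Lefschetz principle and the $(1,1)$-theorem, $\Lambda$ is primitive in a unimodular lattice of rank $22$. Thus $r\leq\min(\operatorname{rk}\Lambda,22-\operatorname{rk}\Lambda)\leq11$. For finite $h$, we get $r\leq22-2h\leq22-2r$, so $r\leq7$.
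\end{proof}

\begin{subl}\label{theta}
Let $S$ be a complete regular local ring and $s\in\m_S\setminus\m_S^2$. Let $A\to S$ map $\m_A$ into $sS$. Suppose $h\geq2$ and $[p]=P\theta$ in $S[[Z]]$, where $P$ is a product of $p^j$ factors $Z-y$ with $y\in sS$. Then, for every $x\in sS$,
$$\theta(x)\equiv{\rm unit}\cdot u'_j\pmod{s^{d_j+1}}.$$
If $h=\infty$, then $s^{d_j}$ divides both $\theta$ and $[p]$.
\end{subl}

\begin{proof}
Let $h=\infty$, and suppose $s^d$ divides $[p]$ for some $0\leq d\leq d_j$. As $P\equiv Z^{p^j}\pmod s$, it divides $\theta$, and $[p]\equiv Z^{p^j}\theta\pmod{s^{d+1}}$. So
$$I_jS\subseteq(s^{d+1}),\qquad \theta(x)\equiv\theta(0)\equiv u_j\pmod{s^{d+1}}.$$
By Lemma~\ref{forms}, all coefficients of $[p]$ lie in $I_jS+(s^{d_j})$. If $d<d_j$, we may therefore replace $d$ by $d+1$. Starting from $d=0$, we reach $d=d_j$, which gives the assertions.

Let $h<\infty$. Modulo $s$, the series $\theta$ is a unit times $Z^{p^h-p^j}$. This settles the case $j=h$. For $j<h$, we have $p^h-p^j\geq2$. Thus $\theta(0)\in(s)$ and $\theta\equiv\theta(0)$ modulo $(s,Z)^2$. Hence $[p]\equiv\theta(0)P$ modulo $(s,Z)^{p^j+2}$. Comparing coefficients gives the displayed relations with $d=1$.
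\end{proof}

\begin{theo}\label{lower}
Let $X$ be a $K3$ surface over $R$ such that $T:=T(X)\neq0$. Then $r\leq11$ and $e\geq e(T)$.
\end{theo}

\begin{proof}
By Corollary~\ref{easy}, we may assume that $r\in\{10,11\}$ and $h=\infty$. Then $r\geq\sigma$. Put $d:=d_r=1+p^{r-\sigma}$, and let $s$ be a uniformizer of $R$. By Sublemma~\ref{theta}, $s^d$ divides $[p]$ and the series $\theta$ of Lemma~\ref{formula}. In particular, $R/(s^d)\cong k[s]/(s^d)$.

The subgroup $T_d:=\{x\in T\mid v(x)\geq d\}$ contains $pT$, so its index is at most $p^r$. By Lemma~\ref{extend}, $T/T_d$ is also a subquotient of $N/pN^\vee$, which has order $p^{22-2\sigma}$. Lemma~\ref{formula} now gives
$$e\geq\#(T\setminus T_d)+d\,\#T_d=\#T+p^{r-\sigma}\#T_d\geq\#T\big(1+p^{\max(-\sigma,\ r+\sigma-22)}\big).$$
For every integer $\sigma$, the exponent is at least $-6$ if $r=10$ and at least $-5$ if $r=11$.
\end{proof}

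\section{Liftings with prescribed torsion}

In this section, $k=\overline\F_p$.

\begin{lem}\label{data}
Let $2\leq r\leq11$. There are a $K3$ surface $X_0$, a tangent vector $\tau$ of $A/p$, and classes $L_1,\dots,L_r\in N$, with $L_1$ ample, having the following properties.

{\rm i)} For $r\leq7$, one has $h=r$. For $r=8,9,10,11$, one has $h=\infty$ and $\sigma=10,10,6,5$, respectively.

{\rm ii)} The forms $f_1,\dots,f_{r-1}$ vanish at $\tau$ and have independent differentials there, while $f_r(\tau)\neq0$.

{\rm iii)} The elements $\pr{c_1(L_i)}\tau\in k$ are linearly independent over $\F_p$.
\end{lem}

\begin{proof}
A class can be made ample without changing it modulo $pN$, so we need not consider ampleness.

\step{First}{For $r\leq7$, there is a surface of height $r$ and Picard rank at least $r$.}
Start from a surface with $h=\infty$ and $\sigma=r$. Choose $x\in D$ with $Q(x)\neq0$. Its orthogonal complement in $D$ has dimension $21-2r\geq r$. Choose $L_1,\dots,L_r$ with independent images in that complement and $L_1$ ample.

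The functions $a_1,\dots,a_{r-1},\delta(L_1),\dots,\delta(L_r)$ have independent differentials. These vanish on any tangent vector in $E^\perp/k\omega$ lifting $x$. So there is an arc $A\to k[[s]]$ with such a tangent vector that kills all these functions. Along it, $u_r'=Q(x)s^2+\cdots\neq0$. The family is algebraizable, as $L_1$ extends. Its generic fiber has height $r$ and Picard rank at least $r$. Spread it out over a $k$-variety and take a general closed fiber.

\step{Second}{The case $r\leq9$.}
Take $X_0$ as in i), of Picard rank at least $r$, and classes $L_i$ independent modulo $p$. By Lemma~\ref{origin}.b), the linear forms $f_1,\dots,f_{r-1}$ are independent. By the same lemma, neither $f_r$ nor any non-trivial $\F_p$-combination of the $\pr{c_1(L_i)}\cdot$ vanishes identically on their common kernel. A general $\tau$ in that kernel will do.

\step{Third}{The case $r=10,11$.}
The quadratic space $D$ is non-degenerate of dimension $2l$, where $l=11-\sigma$. It is not split (cf.~\cite{Ar,Og1}). Indeed, the preimage in $N$ of a totally singular subspace of dimension $l$ would have discriminant $-p^{22}$. Dividing its form by $p$ would give an even unimodular lattice of signature $(1,21)$, and no such lattice exists.

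Consider $k^{2l}$, with basis $(x_i)_{i\in\Z/2l\Z}$, quadratic form $\sum_{0\leq i<l}X_iX_{i+l}$, and the $p$-linear isometry $x_i\mapsto x_{i+1}$. The span of $x_0,\dots,x_{l-1}$ meets its image in codimension one. So the isometry swaps the two families of maximal totally singular subspaces. Its fixed space is therefore the non-split quadratic space over $\F_p$, which is $D$. We obtain $x\in D\otimes k$ such that $x,\psi x,\dots,\psi^{2l-1}x$ is a basis and
$$Q(x)=0,\qquad \pr x{\psi^ix}=0\quad(0<i<l),\qquad \pr x{\psi^lx}\neq0.$$
The $l$ forms that vanish here have the independent differentials $\pr\cdot{\psi^ix}$, $0\leq i<l$.

For $r=11$, we have $r-\sigma=l$ and keep $x$. For $r=10$, we have $r-\sigma=l-1$. The first $l-1$ forms define a variety that is smooth at $x$, and the $l$-th form does not vanish identically on it near $x$. Replace $x$ by a general point of the component through $x$. Its iterates under $\psi$ still form a basis.

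In both cases, lift $x$ to $\tau\in E^\perp/k\omega$. This space is the common kernel of $f_1,\dots,f_{\sigma-1}$, so ii) follows from Lemma~\ref{forms}. An element of $D$ orthogonal to $x$ is orthogonal to all $\psi^ix$ and hence zero. As $2l\geq r$, we obtain iii) by choosing the $L_i$ independent in $D$.
\end{proof}

\begin{theo}\label{exist}
Let $T=\bigoplus_{i=1}^r\Z/p^{n_i}\Z$, where $1\leq r\leq11$ and all $n_i\geq1$. There is a $K3$ surface over a number field, with good reduction at a place above $p$ of ramification index $e(T)$, such that $T(X)\cong T$.
\end{theo}

\begin{proof}
For $r\geq2$, take the data of Lemma~\ref{data}. For $r=1$, take $X_0$ of height $1$ and an ample $L_1\notin pN$. Put $y_i:=\delta(p^{n_i-1}L_i)$ and
$$P_j(Z):=\prod_{0\leq m_1,\dots,m_j<p}\Big(Z-\big([m_1]y_1+_\calG\dots+_\calG[m_j]y_j\big)\Big),\qquad P_0(Z):=Z.$$

\step{First}{Adding one torsion point.}
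Let $S$ be a complete local domain over $A$, and $[p]=P_j\theta_j$ in $S[[Z]]$. We claim that $\theta_j(y_{j+1})=0$ implies that $P_{j+1}$ divides $[p]$.

We may assume $[p]\neq0$. By translation, all zeros of $[p]$ in $\m_S$ have the same multiplicity $\mu$, which is a power of $p$. All zeros of $P_j$ have the same multiplicity $\kappa\leq\mu$, namely the order of the kernel of $\F_p^j\to\calG(S)$. If $y_{j+1}$ is not a zero of $P_j$, then the zeros of $P_{j+1}$ have multiplicity $\kappa$, too. Otherwise, $P_{j+1}=P_j^p$ and $\mu>\kappa$, so $\mu\geq p\kappa$. The claim follows in both cases.

\step{Second}{Construction of $R$.}
We construct a complete discrete valuation ring $R$ over $A$, with residue field $k$, such that
\begin{equation}\label{goal}
[p]=P_r\theta_r,\qquad v(\theta_r(x))=d_r\ \text{ for all }x\in\m_R,
\end{equation}
and such that the $\delta(L_i)$ are $\F_p$-independent in $\m_R/\m_R^2$.

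Let $r\geq2$. Choose coordinates with $\tau=\partial/\partial t_1$, and put $s:=t_1$. Let $A'$ be the completion of $A[p/s,t_2/s,\dots,t_{20}/s]$ at the ideal $(s,p/s,t_2/s,\dots,t_{20}/s)$. This ring is regular, and $\m_AA'=sA'$. Put $w_j:=u'_j/s^{d_j}\in A'$. For $j\geq1$,
$$w_j\equiv f_j(1,t_2/s,\dots,t_{20}/s)\pmod{(s,w_0)}.$$
By \ref{data}.ii) and Euler's identity, $s,w_0,\dots,w_{r-1}$ is part of a regular system of parameters, and $w_r$ is a unit. Divide by the remaining parameters and call the result $A_0$.

Suppose that, for some $j<r$, we have a regular quotient $A_j$ with parameters $s,w_j,\dots,w_{r-1}$, over which $[p]=P_j\theta_j$. By Sublemma~\ref{theta}, $\theta_j(y_{j+1})=s^{d_j}b_j$, where $b_j$ is a unit multiple of $w_j$ modulo $s$. Thus $A_{j+1}:=A_j/(b_j)$ is regular, with parameters $s,w_{j+1},\dots,w_{r-1}$. By the first step, $P_{j+1}$ divides $[p]$ over $A_{j+1}$.

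The ring $R:=A_r$ is a discrete valuation ring with uniformizer $s$. Sublemma~\ref{theta} gives (\ref{goal}). The independence of the $\delta(L_i)$ follows from \ref{data}.iii) and \ref{crystal}.d).

For $r=1$, the differential of $\delta(L_1)$ is non-zero by Lemma~\ref{origin}.b). Choose $A\to W[[s]]$ sending $\delta(L_1)$ to $s$, and put $R:=W[[s]]/(\theta_0(y_1))$. As $\theta_0(y_1)\equiv p\pmod s$, this is a discrete valuation ring with uniformizer $s$. The first step applies, and $\theta_1$ is a unit since $h=1$.

\step{Third}{The ramification index.}
The points $\delta(L_i)$ define a homomorphism $\iota\colon T\to\calG(R)$. Every $x\notin pT$ satisfies $v(\iota x)=1$. By (\ref{goal}), the zeros of $[p]$ in $\m_R$ are exactly the points of $\iota(T[p])$. An element of $\ker\iota$ is thus of the form $px$, where $\iota x=\iota x'$ for some $x'\in T[p]$. It equals $p(x-x')$. So $\ker\iota=p\ker\iota$, and $\iota$ is injective.

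The linear coefficient in (\ref{goal}) now shows that $p\neq0$ in $R$. Lemma~\ref{formula} yields
$$e=\#T+(d_r-1)\,\#pT.$$
Here $d_r=0$ for $r\leq7$, and $d_r=1,\,1,\,1+p^4,\,1+p^6$ for $r=8,9,10,11$. As $\#pT=p^{-r}\#T$, we get $e=e(T)$. The ample class $p^{n_1}L_1$ extends, so the deformation is a projective $K3$ surface $X$ over $R$. By construction, $T\subseteq T(X)$.

\step{Fourth}{Descent to a number field.}
By Krasner's lemma, $R$ is the completion of the strict henselization $R^{\rm sh}$ of a local ring of a number field, of ramification index $e(T)$. The surface and the extensions of the classes $p^{n_i}L_i$ are defined over a finitely generated $R^{\rm sh}$-subalgebra of $R$. By Greenberg's theorem \cite{Gr}, every $R$-point of an $R^{\rm sh}$-scheme of finite type is congruent to an $R^{\rm sh}$-point modulo any given power $s^n$.

Hence there is a $K3$ surface $X'$ over $R^{\rm sh}$, congruent to $X$ modulo $s^n$, to which all $p^{n_i}L_i$ extend. If $n>v(\iota x)$ for all $0\neq x\in T$, then $T\subseteq T':=T(X')$. The surface $X'$ descends to a number field, with the same ramification index.

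Suppose $T'\neq T$, so that $\#T'\geq p\,\#T$. For $r\leq7$, Corollary~\ref{easy} gives $e(T)\geq\#T'-\#pT'\geq\#T$. For $r\geq8$, it gives $e(T)\geq\#T'\geq2\,\#T$. Both contradict the definition of $e(T)$.
\end{proof}

\begin{ttt}\label{sharp}
Theorems \ref{lower} and \ref{exist} together prove Theorem~\ref{B}. It remains to show that the bound in Theorem~\ref{A} is attained. For $\nu\geq1$, take a $K3$ surface $X$ with $T(X)\cong\Z/p^\nu\Z$, at a place of ramification index $p^{\nu-1}(p-1)\leq e$. For $\nu=0$, take any $K3$ surface over $\Q$ with good reduction at $p$. On both geometric fibers, $\Pic(X^g)=\Pic(X)^g$. The K\"unneth formula gives $g(X^g)=g$, and $\#T(X^g)=p^{\nu g}$.\hfill$\square$
\end{ttt}

\end{document}
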